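# Heat conduction in a confined solid strip: Stress bound and strain-induced ballistic transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous, parameter-free results for the heat current across a strip of hard disks between two thermal walls. At any density and strain, the current is bounded by a universal multiple of the normal stress. The multiple is that of a collisionless gas, up to a correction of second order in the temperature difference. A dense solid can come close to this bound. When the triangular crystal is strained into a square one, its current near close packing and at small temperature difference lies between 3/4 and 1 times an explicit function of the box dimensions, for any number of layers. Transport is then ballistic, and the free-volume formula of Chaudhuri and Dhar is too small by a factor proportional to the thickness.

## I. Introduction

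Chaudhuri and Dhar [1] simulated a hard-disk solid between two thermal walls and found that its heat current responds strongly to strain. The current followed the normal stress, including its abrupt changes at the layering transitions of Ref. [2]. For the dense solid they assumed local equilibrium and proposed

$$j\approx \frac{3\rho k_B\Delta T}{L_y}\,\frac{y_c^2}{\tau_c}. \tag{1}$$

Here $\rho$ is the number density, $L_y$ the width, $y_c^2$ the mean square vertical separation of colliding disks, and $\tau_c$ the time between collisions of a pair. They estimated the last two from free-volume theory with one fitted constant. The same estimate was later applied to trapped solids [3].

The best available description of conduction in hard-particle crystals is Enskog theory [4,5]. It agrees well with simulations of the unstrained hard-sphere crystal [6,7], but it too rests on an uncontrolled closure. This leaves two questions. Is there an exact relation between current and stress? And does the factor $1/L_y$ in Eq. (1) survive when the crystal is strained?

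In this paper we answer both for the model of Ref. [1], keeping its deterministic bulk dynamics. The stress bounds the current in every phase. At one particular strain the factor $1/L_y$ disappears, and the current can be determined to within 15%. We know of no earlier rigorous determination of the current in a multilayer hard-disk solid; Ref. [8] describes the difficulties.

Several ingredients are known. The entropy balance at thermal walls goes back to Refs. [9], and Shiraishi, Saito and Tasaki [10] bounded heat currents by entropy production. Using conserved quantities to prove ballistic transport is familiar from the Mazur bound [11]. Our conserved quantity comes from the exchange of velocities between hard rods [12], and pulses are known to travel along the contact chains of square granular packings [13]. The geometry of nearly jammed packings is due to Salsburg and Wood [14].

Section II describes the model and states the results. Section III gives the proofs, followed by an approximate formula for other strains. Section IV discusses what remains open. Two calculations are left to the appendices.

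## II. Results for the heat current

We consider $N$ disks of diameter $d$ and mass $m$ in a channel of width $L_y$ and periodic length $L_x$. Collisions between disks are elastic. The upper wall ($w=1$) has temperature $T_1$, and the lower wall ($w=2$) has temperature $T_2=T_1+\Delta T>T_1$. A disk that hits wall $w$ leaves with a velocity drawn from

$$M_w(g,u_x)=\frac{1}{\sqrt{2\pi}}\Big(\frac{m}{k_BT_w}\Big)^{3/2} g\,e^{-m(g^2+u_x^2)/2k_BT_w},\qquad g=|u_y| . \tag{2}$$

Let $\mu$ be the distribution of the state just after a wall collision, in equilibrium at $T_2$. A run may start from any distribution of finite relative entropy with respect to $\mu$.

We follow the run for $n$ wall collisions, which take a time $t_n$. Let $Q$ be the mean energy given to the cold wall, $I_w$ the mean normal impulse given to wall $w$, and $I=(I_1+I_2)/2$. Define

$$j=\frac{Q}{L_x\langle t_n\rangle},\qquad P=\frac{I}{L_x\langle t_n\rangle}. \tag{3}$$

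In a steady state these are the heat current density and the stress $-\sigma_{yy}$. Our statements hold for every limit point as $n\to\infty$, so we need not assume that a steady state exists or is unique.

We define the transmission $\mathcal T=Q/(\Lambda I)$, so that

$$j=\mathcal T\,\Lambda P,\qquad \Lambda=\frac{3(\sqrt{k_BT_2}-\sqrt{k_BT_1})}{\sqrt{2\pi m}} . \tag{4}$$

A single disk, or a collisionless gas, has $\mathcal T=1$. We measure the temperature difference by $\gamma=(\sqrt{T_2}-\sqrt{T_1})/(\sqrt{T_2}+\sqrt{T_1})$.

**(a) Arbitrary strain.**

**Theorem 1.** *For any number of disks and any channel, $0\le\mathcal T\le2$. If $T_2\le4T_1$, then $\mathcal T\le1+2\gamma^2$.*

The single disk shows that the leading constant 1 is optimal. At the temperatures of Ref. [1], $T_1=1$ and $T_2=2$ with $m=k_B=1$, the theorem gives $j\le0.53\,P$. This applies equally to the solid, buckled, smectic and liquid states.

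**(b) Strain to the square lattice.** Take $N_y\ge2$ rows of $N_x\ge3$ disks, with $N_x$ and $N_y-1$ coprime. All sizes simulated in Ref. [1] satisfy this condition. Describe the box by an angle $\theta$ and a clearance $h>0$:

$$L_x=2N_xd\cos\theta,\qquad L_y=d+(N_y-1)d\sin\theta+h . \tag{5}$$

At $h=0$ the box holds a rhombic lattice, in which each disk touches its neighbours in the adjacent rows along lines at angle $\theta$ to the walls. The triangular solid has $\theta=\pi/3$. Stretching it by 41% along $x$ and reducing the row spacing by 18% gives the square lattice, $\theta=\pi/4$.

We show below that the disks cannot rearrange anywhere along this strain path if $h$ is small. Put

$$\alpha=|\theta-\pi/4|+h/d .$$

**Theorem 2.** *There is a constant $C$, depending only on $N_x$ and $N_y$, with the following property. If $\alpha\le1/C$, $T_2\le4T_1$ and the run starts in the crystal, then*

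$$\mathcal T\ \ge\ \tfrac34-C(\gamma+\alpha/\gamma). \tag{6}$$

*If also the mean energy after each wall collision is at most $\bar E k_BT_1$, then with $r=T_2/T_1$,*

$$\mathcal T\ \ge\ \frac{\pi r}{3(e+1)^2}\Big(\frac{1-e^{1-r}}{r-1}\Big)^2-\frac{C\alpha(1+\bar E)}{\gamma}. \tag{7}$$

The leading terms do not depend on the size of the strip. In Eq. (7) the leading term exceeds $0.06$ at $r=2$.

**Theorem 3.** *For a run that starts in the crystal, as $\alpha\to0$ and $\gamma\to0$ at fixed $N_x,N_y$,*

$$P=[1+o(1)]\,\frac{(2N-1)k_BT_1}{hL_x}. \tag{8}$$

This is the Salsburg–Wood equilibrium stress [14]. The point of the theorem is that the driven system attains it.

Now let $\gamma\to0$ and $\alpha/\gamma\to0$. The three theorems combine to give our main result:

$$\boxed{\ \tfrac34-o(1)\le\frac{j}{j_*}\le1+o(1),\qquad j_*=\frac{3(2N-1)}{2hL_x}\sqrt{\frac{k_BT_1}{2\pi m}}\;k_B\Delta T\ } \tag{9}$$

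At a given clearance per row $h/N_y$, the current $j_*$ does not decrease with thickness.

In the same state, free-volume theory gives $y_c^2\approx d^2/2$ and $\tau_c\propto h/N_y$. Equation (1) is therefore of order $j_*/N_y$, and no fixed fitting constant can repair it.

## III. Analysis of the current

We set $d=m=k_B=T_1=1$ and $\Delta\beta=1-1/T_2$. The letters $C$ and $c$ denote positive constants that depend only on $N_x$ and $N_y$, and are used only for $T_2\le4$. The signs $\simeq$, $\lesssim$ and $\gtrsim$ mean that terms of order $\sqrt n$, with coefficients depending on the run, have been dropped.

**Balance of energy and momentum.** Let $n_w$ be the mean number of collisions with wall $w$, and $\lambda_w$ the distribution of the incoming $(g,u_x)$, pooled over these collisions. Write $\langle\cdot\rangle_w$ for averages over $M_w$. Then $\bar g_w=\langle g\rangle_w=\sqrt{\pi T_w/2}$ and $\langle u^2/2\rangle_w=3T_w/2$. With $g_0=\bar g_1+\bar g_2$ we have $\Lambda=3\Delta T/2g_0$.

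Let $E$ be the total kinetic energy. Its initial mean $\langle E_0\rangle$ is finite because the relative entropy is finite. Each wall collision injects at most $3T_2/2$ on average. Hence both the final energy and the total incoming energy have mean at most $\langle E_0\rangle+3T_2n/2$. The total momentum is therefore $O(\sqrt n)$, and

$$\begin{gathered}I_w=n_w(\langle g\rangle_{\lambda_w}+\bar g_w)\simeq I,\qquad \tfrac12\bar g_1n\le I\lesssim Cn,\\ Q=n_1\big(\langle u^2/2\rangle_{\lambda_1}-\tfrac32T_1\big)\lesssim n_2\big(\tfrac32T_2-\langle u^2/2\rangle_{\lambda_2}\big).\end{gathered} \tag{10}$$

**Balance of entropy.** The relative entropy $D$ satisfies

$$D(\lambda\|M)\ge\langle\phi\rangle_\lambda-\ln\langle e^\phi\rangle_M . \tag{11}$$

The function $-\ln M_w$ has Hessian at least $1/T_w$ on a half-plane. For such a distribution, every $\phi$ with Lipschitz constant $\ell$ obeys [15]

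$$\ln\langle e^{\phi-\langle\phi\rangle_w}\rangle_w\le\tfrac12T_w\ell^2,\qquad\text{hence}\qquad D(\lambda\|M_w)\ge\frac{(\langle\phi\rangle_\lambda-\langle\phi\rangle_w)^2}{2T_w\ell^2}. \tag{12}$$

Let $w'$ denote the other wall and put $\kappa_w=D(M_w\|M_{w'})$. Directly from Eq. (2),

$$D(\lambda\|M_{w'})=D(\lambda\|M_w)+\kappa_w+\Big(\frac1{T_{w'}}-\frac1{T_w}\Big)\big(\langle u^2/2\rangle_\lambda-\tfrac32T_w\big). \tag{13}$$

Identify each state just before a wall collision with its specular reflection. The motion from one wall collision to the next is then the return map of a billiard. This map is defined almost everywhere, is invertible, and preserves both the energy and the flux measure [16]. It therefore preserves $\mu$ and the relative entropy with respect to $\mu$.

At the $k$th wall collision, let $X_k$ denote everything about the state except the velocity of the colliding disk. Let $D_k$ be the relative entropy, with respect to $M_w$, of the incoming velocity conditioned on $X_k$. Put $S=\sum_{k\le n}\langle D_k\rangle$.

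Under $\mu$ the velocity of the colliding disk has distribution $M_2$ and is independent of $X_k$. The wall leaves $X_k$ unchanged and replaces the conditional velocity distribution by $M_w$. By the chain rule and Eq. (13), the relative entropy of the system changes by $-\langle D_k\rangle$, plus $\Delta\beta$ times the mean heat given to the cold wall in this step.

Relative entropy is nonnegative and convex, so summing over $k$ gives

$$\sum_wn_wD(\lambda_w\|M_w)\le S\lesssim\Delta\beta\,Q . \tag{14}$$

**Proof of Theorem 1.** Equation (14) gives $\mathcal T\ge0$. Put $s=\sqrt{T_2}$. Equation (10) gives $Q\lesssim3T_2I/2\bar g_2$, that is, $\mathcal T\le s/(s-1)$. This is at most 2 for $s\ge2$.

Now let $s\le2$. Inserting Eq. (13) into Eq. (14) and using Eq. (10), we find

$$\Delta\beta\,Q\lesssim\sum_wn_w\big[\kappa_w-D(\lambda_w\|M_{w'})\big]. \tag{15}$$

Set $g_*=g_0/(1+2\gamma^2)$. We claim that

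$$\kappa_wT_{w'}\le2g_*(g_0-g_*)=\frac{2\pi(s-1)^2}{(1+2\gamma^2)^2}. \tag{16}$$

The right side exceeds $4.2(s-1)^2$, because $\gamma\le1/3$. The two left sides are

$$\kappa_1T_2=\tfrac32(2s^2\ln s-s^2+1),\qquad \kappa_2T_1=\tfrac32(s^2-1-2\ln s).$$

Both vanish with their first derivatives at $s=1$. The first has an increasing second derivative, so its ratio to $(s-1)^2$ is largest at $s=2$, where it is below $3.9$. The second is at most $3(s-1)^2$. This proves Eq. (16).

With $x=\bar g_{w'}-\langle g\rangle_{\lambda_w}$, Eqs. (12) and (16) give

$$\kappa_w-D(\lambda_w\|M_{w'})\le\kappa_w-\frac{x^2}{2T_{w'}}\le\kappa_w-\frac{\kappa_wx}{g_*}+\frac{\kappa_w^2T_{w'}}{2g_*^2}\le\frac{\kappa_w}{g_*}(g_0-x).$$

Here $n_w(g_0-x)=I_w$, and $\kappa_1+\kappa_2=\frac32\Delta\beta\,\Delta T$. Equation (15) becomes $Q\lesssim3\Delta T\,I/2g_*=(1+2\gamma^2)\Lambda I$. ∎

In particular, $S\lesssim C\gamma^2n$.

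**The strained crystal as a ring of rods.** Let $\pi/6\le\theta\le\pi/3$, and place the rhombic lattice against the lower wall. Let $\boldsymbol\xi_i$ be the displacement of disk $i$ from its site, with the common horizontal shift removed so that $\sum_i\xi_{ix}=0$. The bond directions are $\mathbf m_\pm=(\cos\theta,\pm\sin\theta)$.

Start in the bottom row, follow $\mathbf m_+$ to the top row, follow $\mathbf m_-$ back down, and repeat. Each round advances by $N_y-1$ sites. Since $N_x$ and $N_y-1$ are coprime, the path closes only after visiting every disk once going up and once going down.

Record $\boldsymbol\xi_i\cdot\mathbf m_+$ on the way up and $\boldsymbol\xi_i\cdot\mathbf m_-$ on the way down. This gives a cyclic sequence $z_1,\dots,z_{2N}$. Let $v_l=\mathbf u_i\cdot\mathbf m_\pm$ be the corresponding velocities and $\bar v$ their mean, so that $\dot z_l=v_l-\bar v$. The hard constraints imply

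$$z_{l+1}-z_l\ge\begin{cases}-\frac12|\boldsymbol\xi_j-\boldsymbol\xi_i|^2&\text{on a bond }ij,\\ -2h\sin\theta&\text{at a turn at the upper wall},\\ 0&\text{at a turn at the lower wall},\end{cases} \tag{17}$$

with equality at contact.

Put $R=\max z_l-\min z_l$ and $\Gamma=2N_xh\sin\theta$. In the stated range of angles, $|\boldsymbol\xi_j-\boldsymbol\xi_i|^2\le4R^2$. The range of a cyclic sequence is at most the sum of its decreases, so

$$R\le\Gamma+4NR^2 .$$

If $h<1/(32NN_x)$, this excludes $R=2\Gamma$. By continuity, a configuration with $R<2\Gamma$ keeps that property forever. This is what we mean by starting *in the crystal*, and the uniformly stretched lattice is such a configuration. All displacements are then at most $Ch$.

From now on $\alpha\le1/C$. Only the contacts listed in Eq. (17) can then occur.

**Two virial functions.** Let $K$ be the energy $E$ minus that of the horizontal centre-of-mass motion. Then $\sum v_l^2=2E[1+O(\alpha)]$ and $\sum(v_l-\bar v)^2=2K[1+O(\alpha)]$. Number the rows $q=1,\dots,N_y$ from the bottom, and define

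$$Y=\sum_i\frac{q_iu_{iy}}{N_y+1},\qquad W=\frac1h\sum_i\boldsymbol\xi_i\cdot\mathbf u_i .$$

Both are bounded by $C\sqrt K$. Their changes are listed below. Here $p$ is the normal impulse of a collision, $\hat{\mathbf r}$ its direction, and $\omega=\xi_{ix}(u_x^{\rm out}-u_x^{\rm in})/h$ for the disk at the wall.

| Event | Change of $Y$ | Change of $W$ |
|---|---|---|
| free flight | $0$ | $2K\,dt/h$ |
| disk collision | $p\lvert\hat r_y\rvert/(N_y+1)$ | $p\lvert\boldsymbol\xi_j-\boldsymbol\xi_i\rvert^2/2h=O(hp)$ |
| lower wall | $p/(N_y+1)$ | $\omega$ |
| upper wall | $-N_yp/(N_y+1)$ | $\omega-p$ |

By Eq. (12), the mean of $\omega$ given $X_k$ is $O(\sqrt{D_k})$.

Let $\sum_c$ run over collisions between disks. The column for $Y$ shows that

$$\Big\langle\sum\nolimits_cp\Big\rangle\lesssim Cn, \tag{18}$$

and that the impulses between two successive wall collisions sum to at most $C\sqrt E$.

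**Almost conserved quantities.** A collision on the bond $(l,l+1)$ has $\hat{\mathbf r}=\mathbf m_\pm+O(h)$. It transfers $p'=p\,\hat{\mathbf r}\cdot\mathbf m_\pm$ from $v_l$ to $v_{l+1}$. With $x=v_l-v_{l+1}$ we have $|x-p'|\le C\alpha\sqrt E$, so the two velocities are nearly exchanged. Two other ring velocities change by $O(\alpha p)$, because $\mathbf m_+\cdot\mathbf m_-=O(\alpha)$.

Let $Z(v)$ be symmetric in $v_l$ and $v_{l+1}$, with a Lipschitz gradient. At fixed $v_l+v_{l+1}$ it is even in $x$, so $|\partial Z/\partial x|\le C|x|$. The transfer therefore changes it by at most $C|x^2-(x-2p')^2|=4Cp'|x-p'|$. Including the other two velocities gives

$$|\Delta Z|\le C\alpha p\,(\sqrt E+|\nabla Z|). \tag{19}$$

If $\nabla Z$ is bounded we also have $|\Delta Z|\le Cp$, and so

$$|\Delta Z|\le Cp\,(\alpha+\chi_\alpha),\qquad\text{where}\qquad \chi_\delta=\frac{\delta\sqrt E}{1+\delta\sqrt E}. \tag{20}$$

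The factor $\chi_\alpha$ matters only at very high energy. Appendix A shows that such collisions cost entropy: for $0<\delta\le1$,

$$\Big\langle\sum\nolimits_cp\,\chi_\delta\Big\rangle+\frac1h\Big\langle\int_0^{t_n}K\chi_\delta\,dt\Big\rangle\lesssim C(\delta n+S). \tag{21}$$

**Proof of Theorem 2.** Consider

$$A=\tfrac12\sum_l\pm\sin(\sqrt2\,v_l)=\sum_i\sin(\sqrt2\,u_{iy}\sin\theta)\cos(\sqrt2\,u_{ix}\cos\theta),$$

where the sign is that of $\mathbf m_\pm$. This function is bounded and satisfies Eq. (20) on every bond.

Put $F=\sin g\cos u_x$. A collision with the lower wall raises $A$ by $F^{\rm in}+F^{\rm out}$, and a collision with the upper wall lowers it by that amount. The error in each case is $O(\alpha(|\mathbf u^{\rm in}|+|\mathbf u^{\rm out}|))$. By Eqs. (18) and (20), the fluxes $\Phi_w=n_w(\langle F\rangle_{\lambda_w}+\langle F\rangle_w)$ nearly balance:

$$|\Phi_2-\Phi_1|\lesssim C\alpha n+C\Big\langle\sum\nolimits_cp\,\chi_\alpha\Big\rangle . \tag{22}$$

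A Gaussian integral gives $\langle F\rangle_w=\bar g_we^{-T_w}$. If the incoming disks were in equilibrium with wall $w$, the ratio $\Phi_w/I_w$ would equal $e^{-T_w}$. But this ratio must be nearly the same at both walls. The incoming disks are therefore out of equilibrium, and entropy is produced.

To quantify this, put $b=e^{-T_1}-e^{-T_2}$ and

$$c_1=e^{-T_1}-\frac{b\bar g_1}{2g_0},\qquad c_2=e^{-T_2}+\frac{b\bar g_2}{2g_0},$$

so that $c_1-c_2=b/2$. For a constant $B$ to be chosen, define

$$a=\frac{\pi b}{Bg_0},\qquad \phi_1=-a(F-c_1g),\qquad \phi_2=a(F-c_2g).$$

Then $\langle\phi_w\rangle_w=-a^2BT_w/4$. Suppose that

$$\ln\langle e^{\phi_w-\langle\phi_w\rangle_w}\rangle_w\le\tfrac12a^2BT_w . \tag{23}$$

This says that $\ln\langle e^{\phi_w}\rangle_w\le-\langle\phi_w\rangle_w$. Equation (11) then gives $D(\lambda_w\|M_w)\ge\langle\phi_w\rangle_{\lambda_w}+\langle\phi_w\rangle_w$. Summing with weights $n_w$,

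$$S\gtrsim\tfrac12ab\,I-a|\Phi_2-\Phi_1| . \tag{24}$$

By Eq. (14), the first term corresponds to the transmission

$$\mathcal T_B=\frac{ab}{2\Delta\beta\,\Lambda}=\frac{\pi T_2}{3B}\Big(\frac b{\Delta T}\Big)^2 . \tag{25}$$

To prove Eq. (6), note that $F-c_wg$ has variance $B_0+O(\gamma)$ under $M_w$. Here $B_0=0.1877\ldots$ is the variance of $F-g/e$ at unit temperature, computed in Appendix B. The third derivative of the cumulant generating function is bounded on bounded intervals, and $a\le C\gamma$. Hence Eq. (23) holds with $B=B_0+C\gamma$, and

$$\mathcal T_B\ge\frac{\pi}{3e^2B_0}-C\gamma\ge\frac34-C\gamma .$$

Equations (21), (22) and (24) give $(1+C\gamma)S\gtrsim\frac12abI-C\gamma\alpha n$. Dividing by $\Delta\beta\,\Lambda I\ge c\gamma^2n$ and using Eq. (14) yields Eq. (6).

To prove Eq. (7), note that $|\nabla F|\le1$ and $0<c_w\le1/e$. By Eq. (12), Eq. (23) holds with $B=(1+1/e)^2$, and $\mathcal T_B$ is then the leading term of Eq. (7). The remark after Eq. (18) gives $\langle\sum_cp\chi_\alpha\rangle\lesssim C\alpha\bar En$. Inserting this into Eqs. (22) and (24) completes the proof. ∎

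**Proof of Theorem 3.** Take any sequence of runs with $\alpha,\gamma\to0$. Along it, take $n$ so large that the terms dropped in $\lesssim$ are $o(n)$. Then $S=o(n)$.

Define a measure on the ring velocities by

$$\sigma=\frac1{hI}\Big\langle\int_0^{t_n}\delta_{v(t)}\,dt\Big\rangle ,$$

where $\delta_v$ is the unit mass at $v$, and symmetrize it over permutations of the $v_l$. Its total mass is $1/(hL_xP)$. We must show that this tends to $1/(2N-1)$.

*Compactness.* The column for $W$ shows that the time between successive wall collisions is at most $Ch/\sqrt K$. Discarding the first flight, we have $K\ge g^2/2$, where $g$ is the normal speed just drawn at the wall. Since $\langle g^{-1}\mathbf 1_{g<\delta}\rangle_w\le C\min(\delta,1)$, the mass of $\sigma$ is bounded and $\sigma(K<\delta^2)\le C\delta$.

Equation (21) gives $\int_{E>\delta^{-2}}K\,d\sigma\le C\delta+o(1)$. Thus $\sigma$ and $K\sigma$ converge along a subsequence without loss of mass. The limit, again called $\sigma$, gives no weight to $K=0$. Summing the column for $W$ over the run, with Eq. (18) and $\sum_k\langle\sqrt{D_k}\rangle\le\sqrt{nS}=o(n)$, gives

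$$\int\sum_l(v_l-\bar v)^2\,d\sigma=1 . \tag{26}$$

*An identity for the limit.* Let $\varphi$ be the standard Gaussian density. Let $f(v_1;v_2,\dots,v_{2N})$ be smooth, compactly supported and symmetric in its last $2N-1$ arguments. Require that, for all values of those arguments,

$$\int f\varphi(v_1)\,dv_1=\int v_1f\varphi(v_1)\,dv_1=0 . \tag{27}$$

Write $f_l$ for $f$ with $v_l$ in the first place, and set $J=h^{-1}\sum_lz_lf_l$. This function is bounded, and in free flight $\dot J=h^{-1}\sum_l(v_l-\bar v)f_l$.

At a disk collision $z_{l+1}-z_l=O(h^2)$. So $J$ is symmetric in $v_l,v_{l+1}$ apart from a term whose jump is $O(hp)$, and Eq. (20) applies. By Eqs. (18) and (21), these jumps have mean total $o(n)$.

At a wall, specular reflection exchanges the two ring velocities $v_l,v_{l+1}$ of the colliding disk. Replace the conditional incoming distribution by $M_w$, and then set $\theta=\pi/4$ and $T_w=1$. By Pinsker's inequality this changes the mean jump of $J$ by $O(\sqrt{D_k}+\alpha+\gamma)$. What remains is proportional to

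$$\frac{z_{l+1}-z_l}{h}\iint(v_l-v_{l+1})\,f_l\,\varphi(v_l)\varphi(v_{l+1})\,dv_l\,dv_{l+1},$$

which vanishes by Eq. (27). Hence $\int(v_1-\bar v)f\,d\sigma=0$. Since $\sigma$ is symmetric, the symmetry requirement on $f$ can be dropped.

*Identification of the limit.* The identity says that

$$(v_1-\bar v)\,\sigma=(\nu_0+v_1\nu_1)\,\varphi(v_1)\,dv_1,$$

where $\nu_0,\nu_1$ are signed measures in the other variables. Now $v_1-\bar v$ is a nonconstant affine function of $v_1$. Dividing by it would produce a nonintegrable pole unless the numerator vanished at the same point. Since $\sigma$ is finite, it is the sum of a measure $\varphi(v_1)dv_1\otimes\nu$ and a measure on the hyperplane $v_1=\bar v$.

The same decomposition holds for each $l$, and its first part gives no weight to any hyperplane $v_k=\bar v$. Any weight on one of these hyperplanes therefore lies on all of them, that is, on $K=0$. This has been excluded.

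Thus each $v_l$ is a standard Gaussian independent of the others. Equation (26) then shows that $\sigma$ has mass $1/(2N-1)$. ∎

**An approximate formula at other strains.** The following calculation is not rigorous and is not used above. It indicates how Eq. (1) gives way to Eq. (9).

We make an Enskog-type closure [4,5] near close packing. Colliding neighbours are taken to be independent, each with a local Maxwellian distribution multiplied by $1+\psi$. At unit temperature,

$$\psi=3a_1u_y(u^2-4)+a_3\,{\rm Im}(u_x+iu_y)^3 .$$

For a bond at angle $\vartheta$, put $\psi_\parallel=3a_1\sin\vartheta+a_3\sin3\vartheta$. Gaussian integration shows that a collision passes the mean energy $3\sqrt\pi\,\psi_\parallel-\sin\vartheta\,\partial_yT$ along the bond. Stationarity of the two cubic moments requires $(a_1,a_3)$ to minimize the average, over collisions, of

$$6\sqrt\pi\,\psi_\parallel\sin\vartheta\,\partial_yT+72\,(a_1^2+a_3^2+2a_1a_3\cos4\vartheta).$$

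The collision rate of a bond is its mean force divided by $\sqrt\pi$. Let $c_4$ be the average of $\cos4\vartheta$ over collisions, and put $s_3=\sin3\theta/\sin\theta$. Restoring units and neglecting the wall resistance, we find

$$j\approx\frac{Pd\,\Delta T}{L_y}\sqrt{\frac{k_B}{\pi mT}}\,(1+\mathcal R),\qquad \mathcal R=\frac{\pi(9+s_3^2-6s_3c_4)}{64(1+c_4)\cos^2\theta}. \tag{28}$$

Equation (1), with its collision time fixed by the stress, corresponds to $\mathcal R=0$. For the slightly strained triangular solid, $\mathcal R=(9\pi/32)(1+\sigma_{yy}/\sigma_{xx})$. Under isotropic stress this is $9\pi/16$, the high-density first-Sonine value for hard disks [4]. Near the square lattice $\mathcal R\approx\pi/(4\cos^22\theta)$, so the approximate conductivity diverges at the strain where Theorem 2 proves ballistic transport.

## IV. Discussion

The link between current and stress observed in Ref. [1] has an exact form, $j=\mathcal T\Lambda P$. For small $\Delta T$, no arrangement of disks has a transmission above that of a collisionless gas. The square crystal reaches at least three quarters of that value, however many rows it has. Strain can therefore make a dense two-dimensional hard-disk solid ballistic, in the close-packed regime for which Eq. (1) was proposed.

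These results have limits. The leading constants do not depend on size, but the window of strain in which we prove the lower bound shrinks as the strip grows. The square crystal is held in place by jamming, and we do not claim that it is the equilibrium phase of a long channel. For the triangular solid only the upper bound is proved, and Eq. (28) has not been tested by simulation. We have not decided whether the jumps seen in Ref. [1] persist at infinite length. Equation (9) has no adjustable constant and can be tested with the event-driven method used there.

## Appendix A: Calculation of the bound (21)

Put $U=Y-W$ and $G=h^{-1}\sum_lz_lv_l|v_l|$. Then $|U|\le C\sqrt E$ and $|G|\le CE$. With $\chi=\chi_\delta(E)$, define

$$\Psi=\chi\,\big(U+C_1G/\sqrt E\big),\qquad|\Psi|\le C\sqrt E .$$

*Free flight.* Since $\sum_l(v_l-\bar v)=0$,

$$h\dot G=\sum_l(v_l-\bar v)(v_l|v_l|-\bar v|\bar v|)\ge\tfrac12\sum_l(v_l-\bar v)^2(|v_l|+|\bar v|)\ge cK\sqrt E .$$

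The last step keeps only the term with the largest $|v_l-\bar v|$, for which $|v_l|+|\bar v|\ge\frac12\max_k|v_k|$. Since $\dot U=-2K/h$, we can fix $C_1$ so that $\dot\Psi\ge K\chi/h$.

*Disk collisions.* The table gives $\Delta U\ge cp$. Equation (19), together with $z_{l+1}-z_l=O(h^2)$, gives $|\Delta G|\le C\alpha p\sqrt E$. The energy is unchanged, so $\Delta\Psi\ge cp\chi$ for small $\alpha$.

*Wall collisions.* Let a superscript $\circ$ denote values with the velocity $\mathbf u$ of the colliding disk set to zero. These values depend only on $X_k$. From $E=E^\circ+u^2/2$ and $\chi/\sqrt E=\delta/(1+\delta\sqrt E)\le\delta$ we obtain

$$|\chi-\chi^\circ|\le\frac{\delta u^2}{2\sqrt E},\qquad\Big|\frac{\chi}{\sqrt E}-\frac{\chi^\circ}{\sqrt{E^\circ}}\Big|\le\frac{\delta u^2}{2E},\qquad|G-G^\circ|\le Cu^2 .$$

Therefore

$$\Delta\Psi=\chi^\circ\Delta U+O\big(\delta(|\mathbf u^{\rm in}|^2+|\mathbf u^{\rm out}|^2)\big).$$

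At either wall $\Delta U=p/(N_y+1)-\omega$, with $p\ge g^{\rm out}$. Its mean given $X_k$ is thus at least $c-C\sqrt{D_k}\ge-C'D_k$. The error terms have mean total $\lesssim C\delta n$, by the energy estimate preceding Eq. (10).

We now add the three kinds of change over the run. Since $0\le\chi^\circ\le1$ and the mean net change of $\Psi$ is $O(\sqrt n)$, we obtain Eq. (21).

## Appendix B: Calculation of $B_0$

At unit temperature $g$ and $u_x$ are independent, and $F-g/e$ has mean zero. We have

$$\langle g^2\rangle=2,\qquad\langle\cos u_x\rangle=e^{-1/2},\qquad\langle\cos^2u_x\rangle=\tfrac12(1+e^{-2}).$$

Integration by parts gives $\langle g\sin g\rangle=1$ and

$$\langle\sin^2g\rangle=\int_0^\infty e^{-g^2/2}\sin2g\,dg=2e^{-2}\sum_{k\ge0}\frac{2^k}{k!\,(2k+1)}\approx0.63999 .$$

Hence

$$B_0=\tfrac12(1+e^{-2})\langle\sin^2g\rangle-2e^{-3/2}+2e^{-2}\approx0.18771,$$

and $\pi/(3e^2B_0)\approx0.755>3/4$.
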